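# A short proof of geometric blowup for a quasilinear wave equation in two space dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Alinhac's theorems on the lifespan and the cusp type blowup of small solutions of

$$\partial_t^2u-\Delta u=u_tu_{tt}$$

in two space dimensions. An explicit contact transformation leads to a scalar second order equation whose solution stays regular up to the blowup time. This follows from one energy inequality with no loss of derivatives. No eikonal function, Nash–Moser scheme or prior long-time approximation is needed.

## Résumé

Nous donnons une preuve courte des théorèmes d'Alinhac sur le temps de vie et l'explosion de type cusp des petites solutions de $\partial_t^2u-\Delta u=u_tu_{tt}$ en dimension deux. Une transformation de contact explicite conduit à une équation scalaire du second ordre, dont la solution reste régulière jusqu'à l'instant d'explosion. Cela résulte d'une inégalité d'énergie sans perte de dérivées.

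## Introduction

This paper concerns the equation

$$\Box u\equiv\partial_t^2u-\Delta_xu=u_tu_{tt},\qquad x\in\mathbf R^2, \tag{0.1}$$

with smooth data that vanish for $|x|\ge M$ and satisfy, in every $C^j$,

$$u(\cdot,0)=\varepsilon u_1^0+\varepsilon^2u_2^0+O(\varepsilon^3),\qquad u_t(\cdot,0)=\varepsilon u_1^1+\varepsilon^2u_2^1+O(\varepsilon^3).$$

Let $\bar T_\varepsilon$ be the lifespan of the smooth solution, let $(r,\omega)$ be polar coordinates, and put

$$\sigma=r-t,\qquad \tau=\varepsilon t^{1/2},\qquad \bar\tau_\varepsilon=\varepsilon\bar T_\varepsilon^{1/2}.$$

Let $u_1,u_2$ solve $\Box u_1=0$ and $\Box u_2=\partial_tu_1\,\partial_t^2u_1$, with data $(u_i^0,u_i^1)$. The two profiles are the following limits as $t\to\infty$ with $\sigma,\omega$ fixed:

$$R^{(1)}=\lim r^{1/2}u_1,\qquad R^{(2)}=\lim r^{1/2}\Big(u_2-\tfrac12(\partial_\sigma R^{(1)})^2\Big). \tag{0.2}$$

The first is Friedlander's radiation field. The second is due to Alinhac [1], and its existence will be proved again below. We suppose that $\partial_\sigma^2R^{(1)}$ takes positive values, and set $\bar\tau_0=(\max\partial_\sigma^2R^{(1)})^{-1}$.

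Following work of John and Klainerman, Hörmander proved that $\liminf\bar\tau_\varepsilon\ge\bar\tau_0$ and conjectured that this bound is sharp (see [9]). Alinhac [3] proved the conjecture under a nondegeneracy assumption and described the singularity. He treated more general equations in [4]. His proof starts from the long-time approximation of [1] and straightens the characteristic surfaces. The result is a third order free boundary problem, which he solves by a Nash–Moser scheme.

Christodoulou [6] introduced another method, developed in [7], [14], [15]. It rests on the geometry of an eikonal function, on top order energies that may become infinite at the shock, and on a descent to lower orders. Klainerman, Wang, Yang and Yu [11] recently combined [7] with the radiation field to find the asymptotic lifespan of small irrotational flows in three dimensions, with no nondegeneracy assumption. For Euler flows with steep data, there are also the self-similar method of [5] and the method of Shkoller and Vicol [13], which avoids derivative loss in coordinates that follow the acoustic characteristics.

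We reprove the two theorems of [3] without constructing characteristic surfaces. Our new coordinate is an explicit function of the first derivatives of the solution.

Two ingredients come from earlier work. Grava, Klein and Eggers [8], inspired by Manakov and Santini [12], applied the substitution $x=\xi+tF$ to the dispersionless KP equation and observed numerically that $F$ stays regular at the first singularity. Our change of variables is the analogous one, lifted to the potential, where it becomes the classical Legendre type transformation of Hamilton–Jacobi theory. The second ingredient is that compression contributes a term of good sign to the energy identity, a fact used in both [3] and [6]. What we believe to be new is that, for the transformed potential, this term alone closes the estimates at top order.

## I. Results and method of proof

**1.** The nondegeneracy assumption of [3] is the following.

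**(ND)** *The maximum of $\partial_\sigma^2R^{(1)}$ is positive and is attained at a single point $(\sigma_0,\omega_0)$, where the Hessian is negative definite.*

Put $\bar\tau_1=-\bar\tau_0^2\,\partial_\sigma^2R^{(2)}(\sigma_0,\omega_0)$ and fix $0<\tau_0<\bar\tau_0$. Throughout, $\nabla=\nabla_{x,t}$.

LIFESPAN THEOREM 1.1.1. *Under* (ND),

$$\bar\tau_\varepsilon=\bar\tau_0+\varepsilon\bar\tau_1+O(\varepsilon^2|\ln\varepsilon|). \tag{1.1.1}$$

*For small $\varepsilon$ there is a point $M_\varepsilon=(x_\varepsilon,\bar T_\varepsilon)$ such that the following holds in the slab $\tau_0^2\varepsilon^{-2}\le t\le\bar T_\varepsilon$.*

i) *$u$ is $C^1$, and $|u|+|\nabla u|\le C\varepsilon^2$.*

ii) *$u$ is $C^2$ except at $M_\varepsilon$. For each $\delta>0$, we have $|\nabla^2u|\le C_\delta\varepsilon^2$ at all points whose coordinates $(\sigma,\omega,\tau)$ are at distance at least $\delta$ from those of $M_\varepsilon$.*

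iii) *For $t<\bar T_\varepsilon$,*

$$\frac1{C(\bar T_\varepsilon-t)}\le|\partial_t^2u(\cdot,t)|_{L^\infty}\le|\nabla^2u(\cdot,t)|_{L^\infty}\le\frac C{\bar T_\varepsilon-t}. \tag{1.1.2}$$

GEOMETRIC BLOWUP THEOREM 1.1.2. *Under* (ND) *and for small $\varepsilon$, there are a point $\tilde M_\varepsilon=(\tilde m_\varepsilon,\bar\tau_\varepsilon)$, a neighbourhood $V$ of it in $\{(s,\omega,\tau):\tau\le\bar\tau_\varepsilon\}$, and functions $\phi,\tilde G,\tilde v\in C^3(V)$ such that:*

i) *$\phi_s\ge0$ in $V$, with equality only at $\tilde M_\varepsilon$. At that point,*

$$\phi_{s\tau}<0,\qquad\nabla_{s,\omega}\phi_s=0,\qquad\nabla^2_{s,\omega}\phi_s\ \text{ is positive definite}. \tag{H}$$

ii) *$\tilde G_s=\phi_s\tilde v$ and $\tilde v_s(\tilde M_\varepsilon)\ne0$.*

iii) *The map $\Phi(s,\omega,\tau)=(\phi,\omega,\tau)$ sends $\tilde M_\varepsilon$ to the coordinates $(\sigma,\omega,\tau)$ of $M_\varepsilon$. Near $M_\varepsilon$,*

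$$u=\varepsilon r^{-1/2}G(r-t,\omega,\varepsilon t^{1/2}),\qquad\text{where }G\circ\Phi=\tilde G.$$

*For each $k$, the three functions are $C^k$ when $\varepsilon\le\varepsilon_k$.*

Assumption (ND) enters only in the last section. Without it, the proof still gives $\bar\tau_\varepsilon=\bar\tau_0+O(\varepsilon)$.

**2.** Here is the plan. To leading order, $G=r^{1/2}u/\varepsilon$ satisfies $G_\tau=\frac12G_\sigma^2$. The transformation

$$s=\sigma+\tau G_\sigma,\qquad H=G+\tfrac\tau2G_\sigma^2$$

turns this model equation into $H_\tau=0$. We apply the same transformation to the exact equation.

*Step 1: The transformed equation.* The function $H$ solves a scalar second order equation with smooth coefficients. The solution $u$ can become singular only where $\mu=1-\tau H_{ss}$ vanishes.

*Step 2: The energy inequality.* In the linearized equation, the angular second derivative carries the factor $\mu$. Since $\mu$ decreases wherever it is small, the energy identity nevertheless controls all first derivatives in space-time $L^2$, with weights independent of $\mu$.

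*Step 3: Estimates in a strip.* One continuity argument bounds $H$ near the light cone, from a fixed time up to the blowup time. The same linear estimate shows that $H$ is close to $R^{(1)}+\varepsilon R^{(2)}$.

*Step 4: Back to $u$.* If the strip is wide, little energy lies behind it, and Klainerman's argument excludes blowup there. The theorems are then read off from the formula for $\mu$.

**3.** We use only the following classical facts, for which see [9, Chapter VI] and [10]. The letter $\Gamma$ denotes any of the fields $\partial_t$, $\partial_i$, $\partial_\omega$, $t\partial_t+r\partial_r$, $t\partial_i+x_i\partial_t$.

**(S1)** *Local theory.* The solution vanishes for $\sigma\ge M$. If $\bar T_\varepsilon<\infty$ and $|u_t|\le1/2$, the derivatives of $u$ of order at most $2$ are not all bounded for $t<\bar T_\varepsilon$. On any fixed time interval, $u$ exists for small $\varepsilon$, and $u=\varepsilon u_1+\varepsilon^2u_2+O(\varepsilon^3)$ in every $C^j$.

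**(S2)** *Free waves.* For bounded $\sigma$ and large $t$, the function $r^{1/2}u_1$ is smooth in $(\sigma,\omega,1/t)$ up to $1/t=0$. Moreover,

$$|\Gamma^\alpha u_1|\le C_\alpha(1+t)^{-1/2}(1+|\sigma|)^{-1/2},\qquad|\partial_\sigma^i\partial_\omega^lR^{(1)}|\le C_{il}(1+|\sigma|)^{-1/2-i}.$$

**(S3)** *Klainerman's inequalities.* For smooth $f$ with compact support in $x$,

$$(1+t)^{1/2}(1+|\sigma|)^{1/2}|f|\le C\sum_{|\alpha|\le2}\|\Gamma^\alpha f(\cdot,t)\|_{L^2},\qquad(1+|\sigma|)|\nabla f|\le C\sum_\Gamma|\Gamma f|.$$

## II. Step 1: Normalization of variables and contact transformation

**1. Normalization.** Put $y=\ln t$ and $z=1/t$. We regard $z$ and $\tau$ as functions of $y$, so that $z_y=-z$ and $\tau_y=\tau/2$. Write

$$u=\varepsilon r^{-1/2}G(\sigma,\omega,y),\qquad\beta=t/r=(1+z\sigma)^{-1}.$$

These variables are used only where $|z\sigma|\le1/2$. Since $\partial_t=z\partial_y-\partial_\sigma$,

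$$\Box(r^{-1/2}G)=-zr^{-1/2}P_0G,\qquad P_0G=2G_{\sigma y}+z\big[\beta^2(G_{\omega\omega}+\tfrac14G)-G_{yy}+G_y\big]. \tag{2.1.1}$$

Equation (0.1) therefore reads

$$P_0G+\tau\beta^{1/2}(zG_y-G_\sigma)\big(G_{\sigma\sigma}-2zG_{\sigma y}+z^2(G_{yy}-G_y)\big)=0.$$

Collecting terms, we get

$$2G_{\sigma y}-\tau G_\sigma G_{\sigma\sigma}+z\big[aG_{\omega\omega}-cG_{yy}+b_1G_{\sigma\sigma}+b_2G_{\sigma y}+b_3\big]=0. \tag{2.1.2}$$

Here $a,c,b_1,b_2,b_3$ are smooth functions of $(z,\tau,\sigma,G,G_\sigma,G_y)$, and $a=c=1$ when $z=0$.

**2. The transformation.** Where $1+\tau G_{\sigma\sigma}>0$, we take $(s,\omega,y)$ as coordinates and $H$ as unknown, with

$$s=\sigma+\tau G_\sigma,\qquad H=G+\tfrac\tau2G_\sigma^2.$$

Differentiation gives $dH=G_\sigma\,ds+G_\omega\,d\omega+(G_y-\frac\tau4G_\sigma^2)\,dy$. At corresponding points, therefore,

$$\sigma=\phi\equiv s-\tau H_s,\qquad G=H-\tfrac\tau2H_s^2, \tag{2.2.1}$$

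$$G_\sigma=H_s,\qquad G_\omega=H_\omega,\qquad G_y=H_y+\tfrac\tau4H_s^2. \tag{2.2.2}$$

We write $\Phi$ for the map $(s,\omega,y)\mapsto(\phi,\omega,y)$. Its Jacobian is

$$\mu=\phi_s=1-\tau H_{ss}=(1+\tau G_{\sigma\sigma})^{-1}.$$

From now on $\partial=(\partial_s,\partial_\omega,\partial_y)$, and $P_0$ also denotes the operator (2.1.1) with $\sigma$ renamed $s$.

LEMMA II.2. *The function $H$ satisfies*

$$2H_{sy}+z\big[\mu(aH_{\omega\omega}-cH_{yy})+b\big]=0. \tag{2.2.3}$$

*Here $a,c$ are smooth functions of $(z,\tau,s,H,\partial H)$, equal to $1$ when $z=0$, and $b$ is a smooth function of these arguments and of $\partial H_s$. The equation can also be written, with a smooth $F$, as*

$$P_0H=\varepsilon z^{1/2}F(z,\tau,s,\partial^{\le2}H). \tag{2.2.4}$$

*Proof.* In the new coordinates, the fields $\partial_\sigma,\partial_\omega,\partial_y$ become

$$\mu^{-1}\partial_s,\qquad\partial_\omega-\phi_\omega\mu^{-1}\partial_s,\qquad\partial_y-\phi_y\mu^{-1}\partial_s.$$

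Applying them to (2.2.2), we obtain

$$\begin{aligned}
\mu G_{\sigma\sigma}&=H_{ss},\qquad\mu G_{\sigma\omega}=H_{s\omega},\qquad\mu G_{\sigma y}=H_{sy}+\tfrac\tau2H_sH_{ss},\\
\mu G_{\omega\omega}&=\mu H_{\omega\omega}+\tau H_{s\omega}^2,\\
\mu G_{yy}&=\mu H_{yy}+\mu\,\partial_y(\tfrac\tau4H_s^2)+(\tau H_{sy}+\tfrac\tau2H_s)(H_{sy}+\tfrac\tau2H_sH_{ss}).
\end{aligned} \tag{2.2.5}$$

In particular, $\mu(2G_{\sigma y}-\tau G_\sigma G_{\sigma\sigma})=2H_{sy}$. Multiplying (2.1.2) by $\mu$ gives (2.2.3).

When the argument $\tau$ is set equal to zero, the left side of (2.2.3) is $P_0H$. Taylor's formula in $\tau$ and the identity $z\tau=\varepsilon z^{1/2}$ give (2.2.4). □

In (2.2.3), the only second derivatives that do not contain $\partial_s$ are the two displayed ones. The principal part of the linearized operator is thus

$$P=2L\partial_s+z\mu(a\partial_\omega^2-c\partial_y^2),\qquad L=\partial_y+zW, \tag{2.2.6}$$

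where $W$ is a vector field whose coefficients are smooth functions of $(z,\tau,s,\partial^{\le2}H)$.

## III. Step 2: The energy inequality

Fix $A\ge\max(M,1)$ and put $\kappa=z^{1/2}$, $z_0=e^{-y_0}$. For $y_1\ge y_0+1$, let

$$D=D(y_1)=\{-3A-2\kappa\le s\le M,\ \ \omega\in S^1,\ \ y_0\le y\le y_1\}.$$

The term $2\kappa$ makes the left side of $D$ spacelike. We write $|v|_j=\max_{|\alpha|\le j}|\partial^\alpha v|$, a pointwise quantity.

In this part, $P$ is any operator of the form (2.2.6) that satisfies in $D$

$$\mu\ge0,\qquad\mu-\mu_y\ge\tfrac14,\qquad|\mu|_1+|W|_1+\Big|\frac{a-1}z\Big|_1+\Big|\frac{c-1}z\Big|_1\le K. \tag{K}$$

Constants, and the required smallness of $z_0$, depend only on $K$, $A$, $M$ and the number of derivatives. They depend neither on $y_0,y_1$ nor on a lower bound for $\mu$.

**1. The basic inequality.**

PROPOSITION III.1. *If $z_0$ is small, every smooth $v$ that is flat on $\{s=M\}$ satisfies*

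$$\int_Dz|\partial v|^2\le C\int_D|Pv|^2+C\int_{\{y=y_0\}}|\partial v|^2.$$

*Proof.* a. Write $P=p^{ij}\partial_i\partial_j$, with symmetric $p^{ij}$ and symbol

$$p(\xi)=2\xi_s\langle\xi,L\rangle+z\mu(a\xi_\omega^2-c\xi_y^2).$$

We use the multiplier $X=e^s(L-\kappa\partial_s)$. The product rule gives

$$\partial_iJ^i+q(dv)=-2(Xv)Pv, \tag{3.1.1}$$

where

$$J^i=X^ip(dv)-2(Xv)p^{ij}v_j,\qquad q(\xi)=\big[2\partial_i(X^kp^{ij})-\partial_i(X^ip^{jk})\big]\xi_j\xi_k.$$

b. *The interior term.* Up to errors that are $O(z)$ in $C^1$, we have $X=e^s(\partial_y-\kappa\partial_s)$ and $p=2\xi_s\xi_y$. Since $\kappa_y=-\kappa/2$, these main parts contribute exactly $e^s(2\xi_y^2+\kappa\xi_s^2)$ to $q$. The remaining coefficients of $q$ are $O(z)$.

We need the coefficient of $\xi_\omega^2$ more precisely. As $X^\omega$ and $p^{i\omega}$ are $O(z)$ in $C^1$, it equals

$$2\partial_i(X^\omega p^{i\omega})-\partial_i(X^iz\mu a)=e^sz(\mu-\mu_y)+O(z\kappa).$$

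Set $Q(\xi)=\xi_y^2+\kappa\xi_s^2+z\xi_\omega^2$. For $(i,j)\ne(\omega,\omega)$ we have $z|\xi_i\xi_j|\le\kappa^{1/2}Q(\xi)$. Hence, by (K) and for small $z_0$,

$$q\ge\tfrac18e^sQ,\qquad|Xv|\le CQ(dv)^{1/2}.$$

c. *The boundary terms.* The outward conormal is $n=dy$ on the top of $D$ and $n=\kappa\,dy-ds$ on its left side. In both cases $\langle n,X\rangle>0$. Also $p(n)\le0$, since $p(n)=-z\mu c$ on the top and $p(n)=-2\kappa+O(z)$ on the left side.

Decompose $dv=\eta+\lambda n$ with $\langle\eta,X\rangle=0$. Then

$$\langle n,J\rangle=\langle n,X\rangle\big(p(\eta)-\lambda^2p(n)\big).$$

The condition on $\eta$ says that $\langle\eta,L\rangle=\kappa\eta_s$. It implies $|\eta_y|\le C(\kappa|\eta_s|+z|\eta_\omega|)$, so

$$p(\eta)=2\kappa\eta_s^2+z\mu(a\eta_\omega^2-c\eta_y^2)\ge(2\kappa-Cz^2)\eta_s^2+z\mu(a-Cz^2)\eta_\omega^2\ge0.$$

Both fluxes are therefore nonnegative. There is no flux through $\{s=M\}$.

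d. Integrate (3.1.1) over $D$, apply the Cauchy–Schwarz inequality to the right side, and use $Q(dv)\ge z|\partial v|^2$. □

**2. Pointwise estimates.**

PROPOSITION III.2. *Let $v$ be smooth and flat on $\{s=M\}$. Suppose that, for some function $g(y)\ge0$,*

$$|P\partial^\alpha v|\le Kz|v|_{|\alpha|+1}+g(y)\qquad\text{for }|\alpha|\le j+3. \tag{3.2.1}$$

*Put $d=\sup_{y=y_0}|v|_{j+4}$ and $\|g\|=\|g\|_{L^1(y_0,y_1)}+\|g\|_{L^2(y_0,y_1)}$. If $z_0$ is small, then in $D$*

$$|v_y|_j\le Cz^{1/2}(d+\|g\|)+Cg,\qquad|v|_j\le d+C(z_0^{1/2}d+\|g\|). \tag{3.2.2}$$

*Proof.* Apply Proposition III.1 to each $\partial^\alpha v$, and estimate $v$ itself by Poincaré's inequality in $s$. This gives

$$\int_Dz|v|_{j+4}^2\le C(d+\|g\|)^2+C\int_Dz^2|v|_{j+4}^2.$$

The last term is absorbed when $z_0$ is small. Sobolev's inequality, on pieces of $D$ of height one, then yields

$$|v|_{j+2}\le Cz^{-1/2}(d+\|g\|).$$

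Now $P-2\partial_s\partial_y$ has coefficients $O(z)$. So (3.2.1) gives

$$|v_{sy}|_j\le Cz|v|_{j+2}+g\le Cz^{1/2}(d+\|g\|)+g.$$

Integrating in $s$ from $M$ proves the first estimate. Integrating that estimate in $y$ from $y_0$ proves the second. The segments used lie in $D$, because $\kappa$ decreases. □

The principal part of $P_0$ satisfies (K), with $\mu=c=1$, $W=0$ and $a=\beta^2$. For this operator, (3.2.1) holds with any $g(y)\ge|P_0v|_{j+3}$.

## IV. Step 3: Bounds and asymptotics in a strip

Set

$$\tau_*=\bar\tau_0+1,\qquad T=\min(\bar T_\varepsilon,\tau_*^2\varepsilon^{-2}),\qquad D_T=\bigcup_{y_1<\ln T}D(y_1).$$

We say that $H$ is *defined* on $D(y_1)$ if there is a smooth function $\phi$ on $D(y_1)$ with

$$\phi+\tau G_\sigma(\phi,\omega,y)=s,\qquad\phi_s>0,\qquad\phi|_{s=M}=M. \tag{4.0.1}$$

Such a $\phi$ is unique, since it solves the differential equation $\phi_s=(1+\tau G_{\sigma\sigma})^{-1}$. The corresponding $H$ is flat on $\{s=M\}$.

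Let $G_i=r^{1/2}u_i$, and define, renaming $\sigma$ as $s$,

$$H_1=G_1,\qquad H_2=G_2-\tfrac12t^{1/2}(\partial_\sigma G_1)^2.$$

For fixed $y_0$ and $y_1$, fact (S1) shows that $H$ is defined on $D(y_1)$ when $\varepsilon$ is small. Also $\phi=s-\varepsilon t^{1/2}\partial_\sigma G_1+O(\varepsilon^2)$, so

$$H=H_1+\varepsilon H_2+O(\varepsilon^2)\quad\text{in every }C^j(D(y_1)). \tag{4.0.2}$$

**1. Uniform bounds.**

PROPOSITION IV.1. *Fix $A$ and $k\ge20$. If $y_0$ is large, and $\varepsilon$ is then small, $H$ is defined on $D_T$. With $C$ independent of $\varepsilon$,*

$$|H|_k\le C,\qquad|H_y|_{k-2}\le Cz. \tag{4.1.1}$$

*Proof.* a. By (S2), there is a constant $B$, independent of large $y_0$, such that $|H_1|_{k+4}\le B-2$ on every $D(y_1)$. Once $y_0$ has been chosen, (4.0.2) gives

$$|H|_{k+4}\le B-1\quad\text{on }D(y_0+1)$$

for small $\varepsilon$. Suppose that $H$ is defined on some $D(y_1)$ with $y_0+1\le y_1<\ln T$, and that $|H|_k\le B$ there. We show that $|H|_k\le B-\frac12$ if $y_0$ is large in terms of $A$, $k$ and $B$.

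b. Equation (2.2.3) gives $|H_{sy}|_{k-2}\le Cz$. Since $\mu=1-\tau H_{ss}$ is positive,

$$\mu-\mu_y=\tfrac12(1+\mu)+\tau H_{ssy}\ge\tfrac12-Cz_0\ge\tfrac14.$$

Thus the operator (2.2.6) satisfies (K), with $K$ depending only on $A$ and $B$.

c. Apply $\partial^\alpha$ to (2.2.3), for $|\alpha|\le k+3$. The terms that contain a derivative of $H$ of order $|\alpha|+2$ make up $P\partial^\alpha H$. (For $\alpha=0$, we simply note that $PH=O(z)$.) Every other term is $z$ times a bounded function times a product, possibly empty, of derivatives of $H$ of order at most $|\alpha|+1$.

In such a product, at most one factor has order greater than $(k+3)/2+2$, and this number is at most $k$. All the other factors are bounded by $B$. After enlarging $K$, we obtain

$$|P\partial^\alpha H|\le Kz\big(|H|_{|\alpha|+1}+1\big).$$

Proposition III.2, with $j=k$, $g=Kz$ and $d\le B-1$, now gives

$$|H|_k\le B-1+Cz_0^{1/2}\le B-\tfrac12.$$

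d. Let $Y$ be the supremum of the numbers $y_1$ considered in a, and suppose that $Y<\ln T$. Then $G$ is smooth near $y=Y$. The function $\phi$ is Lipschitz, so it extends to $D(Y)$, and on its image

$$1+\tau G_{\sigma\sigma}=1/\mu\ge(1+\tau_*B)^{-1}.$$

The implicit function theorem continues the solution of (4.0.1) smoothly beyond $Y$. By c, the bound $|H|_k\le B$ persists for a while. This contradicts the definition of $Y$, so $Y=\ln T$.

The second estimate in (4.1.1) follows by integrating $|H_{sy}|_{k-2}\le Cz$ from $s=M$. □

**2. The two profiles.**

PROPOSITION IV.2. *The limit $R^{(2)}$ in* (0.2) *exists and is smooth. In the setting of Proposition* IV.1, *we have in $D_T$*

$$|H-H_1|_{k-5}\le C\varepsilon,\qquad|H-R^{(1)}-\varepsilon R^{(2)}|_{k-10}\le C\big(z+\varepsilon^2|\ln\varepsilon|\big). \tag{4.2.1}$$

*Proof.* a. Insert (4.0.2) into (2.2.4) and compare powers of $\varepsilon$. As $y_1$ is arbitrary, we find for all $y\ge y_0$

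$$P_0H_1=0,\qquad P_0H_2=z^{1/2}F(z,0,s,\partial^{\le2}H_1).$$

By (S2), $|H_1-R^{(1)}|_j\le Cz$. Proposition III.2 applies to $H_2$ with $g=Cz^{1/2}$ and gives $|\partial_yH_2|_j\le Cz^{1/2}$ for large $y$. Here $A$ and $j$ are arbitrary. Hence $H_2$ has a smooth limit as $y\to\infty$.

Since

$$r^{1/2}\big(u_2-\tfrac12(\partial_\sigma R^{(1)})^2\big)=H_2+O(t^{-1/2}),$$

this limit is $R^{(2)}$, and $|H_2-R^{(2)}|_j\le Cz^{1/2}$.

b. Let $v=H-H_1$. Then $|P_0v|_{k-2}\le C\varepsilon z^{1/2}$ by (2.2.4) and (4.1.1), while $d=O(\varepsilon)$ by (4.0.2). Proposition III.2 gives the first estimate in (4.2.1).

c. Now let $v=H-H_1-\varepsilon H_2$. Then $d=O(\varepsilon^2)$, and

$$P_0v=\varepsilon z^{1/2}\big[F(z,\tau,s,\partial^{\le2}H)-F(z,0,s,\partial^{\le2}H_1)\big].$$

By b, $|P_0v|_{k-7}\le C\varepsilon z^{1/2}(\tau+\varepsilon)\le C\varepsilon^2$. The variable $y$ ranges over an interval of length $O(|\ln\varepsilon|)$, so Proposition III.2 gives $|v|_{k-10}\le C\varepsilon^2|\ln\varepsilon|$. Combine this with a and the inequality $\varepsilon z^{1/2}\le z+\varepsilon^2$. □

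## V. Step 4: Back to the solution

**1. There is no blowup behind the strip.**

PROPOSITION V.1. *If $A$ is large enough, there is a time $t_1$ with the following property. For small $\varepsilon$ and $t_1\le t<T$, the image under $\Phi$ of $\{-3A\le s\le M\}$ contains $\{-2A\le\sigma\le M\}$, and*

$$\sum_{j\le3}|\nabla^ju|\le C\varepsilon t^{-1/2}\qquad\text{for }\sigma\le-2A. \tag{5.1.1}$$

*Proof.* We use Part IV with $k=20$. We choose $A$ first, then $t_1\ge\max(e^{y_0},4A)$, and finally $\varepsilon$. In a, b and c, the constants $C$ do not depend on $A$, while the constants $C_A$ may.

a. *The band $\Sigma=\{-2A\le\sigma\le-A\}$.* By (4.2.1), we may assume that $|H-R^{(1)}|_{10}\le A^{-11}$ for $t\ge t_1$. Then $|s-\sigma|=\tau|H_s|\le C\le A/2$. This proves the first assertion, and shows that $s\le-A/2$ on $\Phi^{-1}(\Sigma)$.

There, by (S2), $H$ and its derivatives of order at most $10$ in $(s/A,\omega,y)$ are $O(A^{-1/2})$. In these rescaled variables, $\Phi$ is within $O(A^{-5/2})$ of the identity in $C^9$. By (2.2.1), (2.2.2) and (4.1.1), we conclude that on $\Sigma$

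$$G=O(A^{-1/2}),\qquad G_y=O(C_Az+\tau A^{-3}). \tag{5.1.2}$$

The same bounds hold for derivatives of order at most $6$ in $(\sigma/A,\omega,y)$.

On $\Sigma$, the fields $\Gamma$ and $A\partial_t$ are combinations of $A\partial_\sigma,\partial_\omega,\partial_y$. The coefficients and all their derivatives in $(\sigma/A,\omega,y)$ are bounded uniformly in $A$. This follows from $t\ge4A$ and the formulas

$$\partial_t=z\partial_y-\partial_\sigma,\qquad t\partial_t+r\partial_r=\partial_y+\sigma\partial_\sigma,\qquad t\partial_r+r\partial_t=(1+z\sigma)\partial_y-\sigma\partial_\sigma.$$

b. *Cutting off.* Let $\chi=\chi_0(\sigma/A)$, where $\chi_0$ is smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $t\ge t_1$, the function $w=\chi u$ satisfies

$$\Box w-w_tw_{tt}=f\equiv[\Box,\chi]u+\chi u_tu_{tt}-w_tw_{tt}.$$

The function $f$ is supported in $\Sigma$. By (2.1.1),

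$$[\Box,\chi]u=-2\varepsilon r^{-1/2}z\,\chi_\sigma G_y. \tag{5.1.3}$$

So (5.1.2) gives, for $|\alpha|\le4$,

$$|\Gamma^\alpha f|\le C_A\varepsilon t^{-5/2}+CA^{-4}\varepsilon^2t^{-1}.$$

The section of $\Sigma$ at time $t$ has area at most $2\pi At$, and $\varepsilon T^{1/2}\le\tau_*$. For large $t_1$, therefore,

$$\int_{t_1}^T\|\Gamma^\alpha f\|_{L^2}\,dt\le C_A\varepsilon/t_1+CA^{-7/2}\varepsilon\le C\varepsilon/A.$$

Let $E(t)=\sum_{|\alpha|\le4}\|\nabla\Gamma^\alpha w(\cdot,t)\|_{L^2}$. By (S2) and (S3),

$$|\nabla\Gamma^\alpha(\chi u_1)|\le Ct^{-1/2}|\sigma|^{-3/2},$$

and this function is supported in $\{\sigma\le-A\}$. With (S1), it follows that $E(t_1)\le C\varepsilon/A$ for small $\varepsilon$.

c. *Klainerman's argument.* For $|\alpha|\le4$, the expression $(\Box-w_t\partial_t^2)\Gamma^\alpha w$ is a linear combination of two kinds of terms:

- $\Gamma^\gamma f$, with $|\gamma|\le4$;
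- products of a component of $\nabla\Gamma^\gamma w$ and one of $\nabla\Gamma^{\gamma'}w$, with $|\gamma|\le2$ and $|\gamma'|\le4$.

By (S3), $|\nabla\Gamma^\gamma w|\le Ct^{-1/2}E$ for $|\gamma|\le2$. As long as $|w_t|\le1/2$, the standard energy inequality thus gives

$$E(t)\le C_1\varepsilon/A+C_2\int_{t_1}^tE(t')^2\,t'^{-1/2}\,dt',$$

with $C_1,C_2$ independent of $A$. Take $A>8C_1C_2\tau_*$. By continuity, $E\le2C_1\varepsilon/A$ on $[t_1,T)$. Using (S3) again,

$$(1+|\sigma|)^{1/2}|\nabla w|+(1+|\sigma|)^{3/2}|\nabla^2w|+|\nabla^3w|\le C\varepsilon t^{-1/2}. \tag{5.1.4}$$

d. *The bound on $u$ itself.* From now on $A$ is fixed. Let $h=\chi(u-\varepsilon u_1)$, so that

$$\Box h=\chi u_tu_{tt}+[\Box,\chi](u-\varepsilon u_1).$$

On $\Sigma$ we have $\partial_y(G-G_1)=O(\tau)$, by (2.2.2), (4.2.1) and $|s-\sigma|=O(\tau)$. Together with (5.1.2)–(5.1.4), this shows that

$$|\Box h|\le C\varepsilon^2\,\frac{\mathbf 1_{\{r<t\}}}{r(1+\sigma^2)}=C\varepsilon^2\,\Box\psi,\qquad\psi=\arctan\max(t-r,0).$$

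The function $\psi$ is bounded and vanishes for $t\le0$, and the forward fundamental solution of $\Box$ is nonnegative in two space dimensions. So $\Box h$ contributes $O(\varepsilon^2)$ to $h$. The data of $h$ at $t_1$ have fixed compact support and are $O(\varepsilon^2)$ in every $C^j$, so they also contribute $O(\varepsilon^2)$.

Hence $|h|\le C\varepsilon^2\le C\varepsilon t^{-1/2}$. With (S2) and (5.1.4), this proves (5.1.1). □

**2. Proof of Theorems 1.1.1 and 1.1.2.** Fix $A$ as in Proposition V.1, and so large that $\partial_\sigma^2R^{(1)}$ attains its maximum in $\{\sigma>-A\}$. By (4.1.1), $H$ extends to a $C^{k-1}$ function on the closure of $D_T$, where $\mu\ge0$.

The fields $\partial_t,\partial_i$ are combinations of $\partial_\sigma,z\partial_\omega,z\partial_y$ with bounded coefficients. By (2.2.2) and the computation (2.2.5), we have on $\Phi(D_T)$

$$|u|+|\nabla u|\le C\varepsilon t^{-1/2},\qquad|\nabla^2u|\le\frac{C\varepsilon t^{-1/2}}\mu,\qquad u_{tt}=\varepsilon r^{-1/2}\,\frac{H_{ss}+O(z)}\mu. \tag{5.2.1}$$

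a. *The lifespan.* Suppose that $T=\tau_*^2\varepsilon^{-2}$. At time $T$ and at a maximum point of $\partial_\sigma^2R^{(1)}$, estimate (4.2.1) would give

$$\mu=1-\tau_*/\bar\tau_0+O(\varepsilon)<0.$$

This is impossible, so $T=\bar T_\varepsilon<\infty$.

If $\mu$ did not vanish at time $T$, it would be bounded below on $D_T$. Then (5.2.1) and (5.1.1) would contradict (S1). Therefore

$$1/\bar\tau_\varepsilon=\max_{s,\omega}H_{ss}\big|_{t=\bar T_\varepsilon}. \tag{5.2.2}$$

Since $H_{ss}$ is bounded, $\bar\tau_\varepsilon\ge1/C$. Hence $z=O(\varepsilon^2)$ at time $\bar T_\varepsilon$, and (4.2.1) gives

$$H_{ss}\big|_{t=\bar T_\varepsilon}=\partial_\sigma^2R^{(1)}+\varepsilon\,\partial_\sigma^2R^{(2)}+O(\varepsilon^2|\ln\varepsilon|)\quad\text{in }C^2.$$

This already proves $\bar\tau_\varepsilon=\bar\tau_0+O(\varepsilon)$.

Assume (ND) from now on. The function $H_{ss}|_{t=\bar T_\varepsilon}$ then has a single maximum point $\tilde m_\varepsilon=(\sigma_0,\omega_0)+O(\varepsilon)$, with uniformly negative definite Hessian. The maximum value is

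$$1/\bar\tau_0+\varepsilon\,\partial_\sigma^2R^{(2)}(\sigma_0,\omega_0)+O(\varepsilon^2|\ln\varepsilon|).$$

Inserting this in (5.2.2) proves (1.1.1).

b. *The geometry.* Use $\tau$ in place of $y$ on

$$V=[-3A,M]\times S^1\times[\tau_0,\bar\tau_\varepsilon].$$

There $\partial_y=\frac\tau2\partial_\tau$, so $H_{ss\tau}=O(\varepsilon^2)$ by (4.1.1). As $\mu/\tau=1/\tau-H_{ss}$, we get

$$\partial_\tau(\mu/\tau)=-\tau^{-2}+O(\varepsilon^2).$$

Combining this with a, we find, uniformly in $\varepsilon$,

$$\mu\asymp(\bar\tau_\varepsilon-\tau)+|(s,\omega)-\tilde m_\varepsilon|^2\quad\text{on }V. \tag{5.2.3}$$

Now take $\tilde M_\varepsilon=(\tilde m_\varepsilon,\bar\tau_\varepsilon)$ and

$$\phi=s-\tau H_s,\qquad\tilde G=H-\tfrac\tau2H_s^2,\qquad\tilde v=H_s.$$

These functions are $C^{k-2}$ on $V$. They do not depend on $k$, which can be taken as large as we wish for small $\varepsilon$.

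Since $\phi_s=\mu$, part i) of Theorem 1.1.2 follows from (5.2.3) and the formula for $\partial_\tau(\mu/\tau)$. Part ii) holds because

$$\tilde G_s=H_s(1-\tau H_{ss})=\phi_s\tilde v,\qquad\tilde v_s(\tilde M_\varepsilon)=1/\bar\tau_\varepsilon.$$

By i), $\phi$ is strictly increasing in $s$, so $\Phi$ is a homeomorphism of $V$ onto its image. Let $M_\varepsilon$ be the point with coordinates $\Phi(\tilde M_\varepsilon)$. Part iii) is then (2.2.1). This proves Theorem 1.1.2.

c. *Regularity and rate.* The slab $\tau_0^2\varepsilon^{-2}\le t\le\bar T_\varepsilon$ is covered by $\{\sigma\ge M\}$, $\{\sigma\le-2A\}$ and $\Phi(V)$. On the first set, $u=0$. On the second, (5.1.1) shows that $u$ is $C^2$ up to $t=\bar T_\varepsilon$, with norm $O(\varepsilon^2)$.

On the third set, (2.2.1) and (2.2.2) show that $u$ and $\nabla u$ are continuous up to $t=\bar T_\varepsilon$. They are $O(\varepsilon^2)$ by (5.2.1). This proves i) of Theorem 1.1.1.

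Away from $\tilde M_\varepsilon$, the map $\Phi$ is a local diffeomorphism, so $u$ is $C^2$ except at $M_\varepsilon$. Moreover, $\Phi$ is Lipschitz uniformly in $\varepsilon$. By (5.2.3), $\mu\ge1/C_\delta$ at points whose image is at distance at least $\delta$ from $\Phi(\tilde M_\varepsilon)$. With (5.2.1), this proves ii).

Finally, $\bar\tau_\varepsilon-\tau\asymp\varepsilon^2(\bar T_\varepsilon-t)$ in the slab. The upper bound in (1.1.2) follows from (5.2.1), (5.2.3) and (5.1.1). For the lower bound, evaluate $u_{tt}$ at $(s,\omega)=\tilde m_\varepsilon$, where $H_{ss}\ge1/C$ and $\mu\asymp\varepsilon^2(\bar T_\varepsilon-t)$. □

*Remark.* As in [3], the lifespan agrees to all orders with the asymptotic lifespan $\bar T_\varepsilon^a$ of [2]. The theorem of [2], recalled in the introduction of [3], gives for every $N$ and small $\varepsilon$

$$\bar T_\varepsilon\ge\bar T_\varepsilon^a-\varepsilon^{N+1},\qquad|\nabla^2u(\cdot,\bar T_\varepsilon^a-\varepsilon^N)|_{L^\infty}\ge\varepsilon^{-N}/C.$$

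Comparison with (1.1.2) yields $\bar T_\varepsilon=\bar T_\varepsilon^a+O(\varepsilon^N)$. This is our only use of [2].
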